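# Dependent types and externally definable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that the expansion of a model of a dependent theory by all its externally definable sets eliminates quantifiers and is dependent. We remove the hypothesis on the theory and shrink the set of parameters. In any theory, if $p$ is a dependent type over a model $M$, then the expansion of $M$ by the sets externally definable from realizations of $p$ eliminates quantifiers. This is a strengthening even for dependent theories. It follows that naming dependent types preserves $n$-dependence, NTP₂, burden and dp-rank. We also show that the hypothesis cannot be moved from the type to the formula.

## Annotated Content

§0 Introduction

§1 Approximating a dependent type by its own realizations

> [A suitable heir of a dependent type $p\in S(M)$ is implied by its restriction to $M$ together with the realizations of $p$.]

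§2 Expanding by making dependent types definable

> [We get honest definitions whose parameters realize $p$, and deduce quantifier elimination and the preservation results.]

§3 A dependent formula is not enough

> [Naming one branch of a tree in a 2-dependent structure can interpret arithmetic.]

## §0 Introduction

Let $T$ be a complete first order theory with monster model $\mathfrak C$, let $M\prec\mathfrak C$ and $A\subseteq\mathfrak C$. Let $\mathfrak B_{M,A}$ be the expansion of $M$ by the traces on $M$ of all relations definable over $M\cup A$. The main theorem of [Sh783, §1] says that $\mathfrak B_{M,A}$ eliminates quantifiers, and hence is dependent, under two hypotheses: $T$ is dependent, and $A$ is *full*, that is, realizes all types over $M$ in finitely many variables. We weaken both.

Call $A$ *self-full* over $M$ if, for each finite tuple $b$ from $A$, the type over $M$ of any finite sequence of realizations of $\mathrm{tp}(b/M)$ is realized in $A$. Full sets are self-full. So are $M$-invariant sets, such as the set of realizations of one type.

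**0.1 Theorem.** *Let $T$ be arbitrary, and assume that every element of $A$ has a dependent type over $M$.*

1. *If $A$ is self-full over $M$, then $\mathfrak B_{M,A}$ eliminates quantifiers.*
2. *Whether or not $A$ is self-full, $\mathrm{Th}(\mathfrak B_{M,A})$ is $n$-dependent if $T$ is, and NTP₂ if $T$ is. Every partial type over $M$ keeps its burden and its dp-rank.*

One would like to assume only that the formulas defining the new sets are dependent. This fails, even under further tameness assumptions.

**0.2 Theorem.** *There are a countable $\aleph_0$-categorical 2-dependent structure $M$, a formula $\varphi(x,z)$ of VC-dimension 1, and $b\in\mathfrak C$ with $\mathrm{tp}(b/M)$ NTP₂, such that $(M,\varphi(M,b))$ interprets $(\mathbb N,+,\cdot)$. In particular it defines sets that are not externally definable in $M$.*

The o-minimal case of Shelah's theorem is due to Baisalov and Poizat [BP]. Other proofs of the general case were given by Pillay [Pi] and by Chernikov and Simon [CS1], who introduced honest definitions. These were made uniform in [CS2], and for a single dependent formula in [BKS]. Outside dependent theories, Montenegro, Onshuus and Simon [MOS, A.1] proved that naming traces of dependent formulas preserves NTP₂, provided the expansion eliminates quantifiers.

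An honest definition removes one existential quantifier, but it uses new parameters over which one has no control. So without dependence of $T$ the step cannot be repeated. Our main point, Claim 2.1, is that the new parameters can be taken to be conjugates of the old one.

Simon [Si, Ch. 3] asks, for dependent $T$, for general conditions on $A$ that ensure quantifier elimination, and notes that some condition is needed. Theorem 0.1(1) gives one. He asks in particular whether a single Morley sequence suffices, and [CS1, §1] makes a related conjecture. We do not settle these; see 2.6.

Claim 1.2 below is the argument of [CS1, 1.1], which is applied to dependent types in [Ch, §5]. Claim 1.3 is a variant of the usual maximal alternation argument; compare [Ka, 3.1]. The new step is Claim 1.4.

**Notation.** $L$ is the language of $T$, and $\lambda=|M|+|T|$. *Small* means of cardinality at most $\lambda$. Letters denote finite tuples. Types, indiscernibility and $\equiv_B$ refer to $L$ unless we say otherwise. For an ultrafilter $D$ on a set of tuples, $\mathrm{Av}(B,D)$ is the set of $L(B)$-formulas that hold $D$-almost everywhere. We write $\varphi^1=\varphi$ and $\varphi^0=\neg\varphi$.

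**0.3 Definition.** A partial type $\pi(x)$ is *dependent* if no formula $\chi(x,w)$ shatters arbitrarily large finite sets of realizations of $\pi$.

The following is well known; see [KOU] and [Ch, §5].

**0.4 Observation.** Let $\pi,\pi'$ be partial types over $M$.

1. $\pi$ is dependent iff $\chi(c,w_i)$ changes truth value only finitely often whenever $c\models\pi$, $\chi$ is a formula and $\langle w_i\rangle$ is indiscernible over $M$.
2. If $\mathrm{tp}(c/M)$ is dependent and $\langle w_i:i<\lambda^+\rangle$ is indiscernible over $M$, then some final segment is indiscernible over $Mc$.
3. If $\pi(x)$ and $\pi'(x')$ are dependent, then so is $\pi(x)\cup\pi'(x')$.

*Proof.* (1) is the usual extraction argument together with VC duality. For (2), each $L(Mc)$-formula is constant on the increasing tuples from some final segment, since otherwise consecutive tuples would contradict (1). There are only $\lambda$ formulas. For (3), stretch an alternating sequence to length $\lambda^+$, apply (2) to the realization of $\pi$, and then apply (1) to the realization of $\pi'$. ∎

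## §1 Approximating a dependent type by its own realizations

**1.1 Context.**

(a) $M^*$ is the expansion of $M$ by all relations, and $N^*\succ M^*$ is $\lambda^+$-saturated. Its $L$-reduct is $N$, and without loss of generality $M\prec N\prec\mathfrak C$. For a relation $W$ on $M$, let $W^*$ be its interpretation in $N^*$.

(b) $p(z)=\mathrm{tp}(b/M)$ is dependent, and $P=p(N)$. A *$P$-formula* is an $L$-formula whose parameters are elements of $M$ and tuples from $P$.

(c) $D_p$ is an ultrafilter on $M^z$ with $\mathrm{Av}(M,D_p)=p$. For $W\subseteq M^w\times M^z$ let
$$W^\downarrow=\{w\in M^w:\{z:(w,z)\in W\}\in D_p\}.$$
If $W$ is externally definable, say by $\chi(w,z,d)$, then so is $W^\downarrow$. Indeed it is defined by $\chi(w,c,d)$ for $c\models\mathrm{Av}(Md,D_p)$.

(d) $q(z)$ consists of the formulas $W(w,z)$ with $w\in(W^\downarrow)^*$. By elementarity it is a complete type over $N$ in the language of $N^*$. It extends $p$, and for $\varphi(z,y)\in L(M)$ and $t\in N^y$,
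$$\varphi(z,t)\in q\iff t\in\varphi(b,M)^*.$$

First we approximate sets of tuples of realizations of $p$.

**1.2 Claim.** *Let $X\subseteq(N^z)^k$ be either $L(N)$-definable, or of the form $W^*$ with $W$ externally definable in $M$.*

1. *Assume that $F\subseteq X\cap(P\cup M^z)^k$ is small, that $D$ is an ultrafilter on $F$, and that $\mathrm{Av}(M,D)\supseteq\bigcup_{i<k}p(z_i)$. Then some $P$-formula $\sigma$ satisfies $\sigma(N)\subseteq X$ and $\sigma(N)\cap F\in D$.*
2. *There are $\ell$ and $\psi(x,u)\in L(M)$ such that for every small $F\subseteq X\cap P^k$ there is $e\in P^\ell$ with $F\subseteq\psi(N,e)\subseteq X$.*

*Proof.* In both cases there is a formula $\chi(x,w)$ such that on each finite set, $X$ agrees with an instance of $\chi$ over $N$. In the second case this is transferred from $M^*$.

(1) Suppose not. We choose inductively $c_n\in N$ realizing $\mathrm{Av}(MFc_{<n},D)$, with $c_n\in X$ iff $n$ is even. Every such $c_n$ lies in $P^k$, so these types consist of $P$-formulas. By saturation, the even steps are possible because $F\subseteq X$, and the odd steps by our supposition. The sequence is a Morley sequence of a type finitely satisfiable in $F$, so it is indiscernible. Instances of $\chi$ alternate on it arbitrarily often, so $\chi$ shatters each of its finite subsets. This contradicts 0.4(3).

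(2) Fix $F$. Part (1) applies to every ultrafilter on $F$, so by compactness finitely many of the resulting formulas cover $F$. Their disjunction gives a $\psi$ that works for $F$. If every $\psi\in L(M)$ failed for some small $F_\psi$, then none would work for the small set $\bigcup_\psi F_\psi$. ∎

**1.3 Claim.** *Assume $\varphi(z,y)\in L(M)$, $t\in N^y$ and $\varphi(z,t)\in q$. Then there are $k$, an externally definable $S\subseteq(M^z)^{k+1}$ and $d\in P^k$ such that*

(a) $S(d,z)\in q$;

(b) $N^*\models\forall z\,(S(d,z)\to\varphi(z,t))$.

*Proof.* By compactness, choose $\delta_0\in p$ and $n\ge1$ such that $\varphi$ shatters no $n$ realizations of $\delta_0$. Then $\delta_0(M)^n$ is covered by the sets
$$S_n^\varepsilon=\Big\{(z_0,\dots,z_{n-1}):M\models\neg\exists y\bigwedge_{i<n}\varphi(z_i,y)^{\varepsilon(i)}\Big\},\qquad\varepsilon\in{}^n2.$$
Let $S_k^\varepsilon=(S_{k+1}^\varepsilon)^\downarrow$ for $k<n$. These sets are externally definable. As $\downarrow$ commutes with finite unions, we can fix $\varepsilon$ such that $S_0^\varepsilon$ contains the empty tuple. We now omit the superscript.

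Call $d\in P^k$ *good* if $d\in S_k^*$ and $\varphi(d_i,t)^{\varepsilon(i)}$ holds for all $i<k$. The empty tuple is good, and no tuple of length $n$ is. Let $d$ be good of maximal length $k$. Then $S_{k+1}(d,z)\in q$.

By maximality, $\varphi(c,t)$ has the same truth value for all $c\in P$ with $(d,c)\in S_{k+1}^*$. One such $c$ realizes $q{\restriction}Mdt$, so this value is "true". By saturation there is $\delta\in p$ such that $S_{k+1}(d,z)\wedge\delta(z)$ implies $\varphi(z,t)$ in $N^*$. Let $S=S_{k+1}\wedge\delta(z)$. ∎

**1.4 Claim.** *Assume $\varphi(z,y)\in L(M)$, $t\in N^y$ and $\varphi(z,t)\in q$. Then some $P$-formula in $q$ implies $\varphi(z,t)$.*

*Proof.* Suppose not. Take $k,S,d$ from 1.3, and take $\ell,\psi(z,u)$ from 1.2(2) applied to $\neg\varphi(N,t)$. We shall find one formula that shatters arbitrarily large subsets of $P^{k+\ell}$.

$(*)_1$ For every finite tuple $v$ of members of $P$ there are $t'\equiv_{Mdv}t$ in $N$ and $c\in P$ such that $(d,c)\in S^*$ and $\neg\varphi(c,t')$.

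[Why? Let $c\in N$ realize $q{\restriction}Mdv$, so $c\in P$ and $(d,c)\in S^*$. The type $\mathrm{tp}(c/Mdv)$ consists of $P$-formulas in $q$. By our supposition it has a realization $c'\in N$ with $\neg\varphi(c',t)$. Choose $t'$ with $ct'\equiv_{Mdv}c't$.]

Call $(d',e')\in P^k\times P^\ell$ *positive* if $S(d',z)\wedge\psi(z,e')$ has a solution in $P$, and *negative* if it has no solution in $N$. An *$n$-system over $B$* is a family of sequences $v^\eta=\langle v^\eta_i:i<n\rangle$, for $\eta\in{}^n2$, such that:

- $v^\eta_i$ is a positive pair if $\eta(i)=1$, and a negative pair if $\eta(i)=0$;
- all the $v^\eta$ have the same $L$-type over $B$.

$(*)_2$ If there is an $n$-system over $M$, then there is one over $Mtd$.

[Why? Add variables for the solutions in $P$ required by the positive pairs. Being an $n$-system over $Mw$ is then expressed by a partial type in the language of $N^*$. Take a finite part of it, and let $\Phi(w)$ say that this part has a solution. The given system shows that $\Phi(w)$ holds for all $w$ from $M$. Hence $M^*\models\forall w\,\Phi(w)$, and so $N^*\models\Phi(td)$. Now use saturation.]

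$(*)_3$ For every $n$ there is an $n$-system over $M$.

[Why? The case $n=0$ is trivial. For the induction step, by $(*)_2$ let $\langle v^\eta:\eta\in{}^n2\rangle$ be an $n$-system over $Mtd$, and let $v$ be one of its members. For each $\eta$, apply $(*)_1$ to $v^\eta$ to get $t^\eta$ and $c^\eta$. Then
$$t^\eta d\,v^\eta\equiv_M t\,d\,v^\eta\equiv_M t\,d\,v .$$
So we can choose $c_\eta\in N$ with $c_\eta\,t\,d\,v\equiv_M c^\eta t^\eta d\,v^\eta$. Each $c_\eta$ lies in $P$ and satisfies $\neg\varphi(z,t)$. By the choice of $\psi$, there is a single $e\in P^\ell$ with
$$\{c_\eta:\eta\in{}^n2\}\subseteq\psi(N,e)\subseteq\neg\varphi(N,t).$$
Now choose $e^{\eta,0},e^{\eta,1}\in P^\ell$ such that
$$e^{\eta,0}\,t\,d\,v^\eta\equiv_M e\,t\,d\,v,\qquad e^{\eta,1}c^\eta t^\eta d\,v^\eta\equiv_M e\,c_\eta\,t\,d\,v .$$
The set $\psi(N,e^{\eta,0})$ is disjoint from $\varphi(N,t)$, so $(d,e^{\eta,0})$ is negative by 1.3(b). The pair $(d,e^{\eta,1})$ is positive, as witnessed by $c^\eta$. Each sequence $v^\eta{}^\frown\langle(d,e^{\eta,j})\rangle$ has the same type over $M$ as $v^\frown\langle(d,e)\rangle$. So these sequences form an $(n+1)$-system over $M$.]

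Finally, let $\tau(u',z,w)\in L(M)$ be given by 1.2(2) for $S^*$, and put
$$\rho(u',u;w)=\exists z\,\big(\tau(u',z,w)\wedge\psi(z,u)\big).$$
This formula does not depend on $n$. Take an $n$-system over $M$. For each of its positive pairs $(d',e')$ choose a solution $c\in P$. Then choose $f$ such that $\tau(N,f)\subseteq S^*$ and $\tau(N,f)$ contains all these tuples $(d',c)$. We get
$$N\models\rho(v^\eta_i;f)\iff\eta(i)=1.$$
The $v^\eta$ all have the same type over $M$, so $\rho$ shatters the $n$ entries of any one of them. As $n$ is arbitrary, this contradicts 0.4(3). ∎

## §2 Expanding by making dependent types definable

We keep Context 1.1.

**2.1 Claim.** *Let $\varphi(z,y)\in L(M)$ and $X=\varphi(b,M)$. Then some $P$-formula $\xi(y)$ satisfies $X\subseteq\xi(N)\subseteq X^*$.*

In particular $\xi$ has trace $X$ and implies every $L(M)$-formula that holds on $X$. So it is an honest definition in the sense of [CS1].

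*Proof.* Let $D$ be an ultrafilter on $X$. By compactness and taking disjunctions, it is enough to find a $P$-formula $\xi$ with $\xi(N)\subseteq X^*$ and $\xi(N)\cap X\in D$.

Choose $t\in\bigcap_{Y\in D}Y^*$. Then $\varphi(z,t)\in q$. By 1.4 there are $\vartheta(z,u)\in L(M)$ and $d\in P^k$ such that $\vartheta(z,d)$ belongs to $q$ and implies $\varphi(z,t)$.

Let $E=\vartheta(b,M)$, so $d\in E^*$. The ultrafilter $\{Y\subseteq E:d\in Y^*\}$ has average $\mathrm{tp}(d/M)$ over $M$. Apply 1.2(1) to this ultrafilter and $E^*$. We get a $P$-formula $\sigma(u)$ such that $\sigma(N)\subseteq E^*$ and $d\in E_0^*$, where $E_0=\sigma(N)\cap E$. Put
$$\xi(y)=\exists u\,\big[\sigma(u)\wedge\forall z\,(\vartheta(z,u)\to\varphi(z,y))\big].$$

If $N\models\xi(t')$, then $\varphi(z,t')$ follows from a formula in $q$, so $t'\in X^*$. Also $\xi(N)\cap X$ contains
$$X_0=\{t'\in M^y:\ \vartheta(M,u)\subseteq\varphi(M,t')\text{ for some }u\in E_0\}.$$
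The tuple $d$ witnesses that $t\in X_0^*$, so $X_0\in D$. ∎

*Proof of Theorem 0.1(1).* The basic relations of $\mathfrak B_{M,A}$ are closed under Boolean operations and under permuting, identifying and adding variables. So it suffices to treat projections.

Let $X=\varphi(b,M)\subseteq M^x\times M^y$ with $b$ from $A$, and let $Y$ be its projection to $M^x$. By 0.4(3), $\mathrm{tp}(b/M)$ is dependent. Claim 2.1 gives $\xi\in L(M)$ and a sequence $e$ of realizations of $\mathrm{tp}(b/M)$ with $X\subseteq\xi(N,e)\subseteq X^*$. Projecting,
$$Y\subseteq\{a\in N^x:N\models\exists y\,\xi(a,y,e)\}\subseteq Y^* .$$
As $Y^*\cap M^x=Y$, the set $Y$ is the trace of $\exists y\,\xi(x,y,e)$. By self-fullness we may replace $e$ by a tuple from $A$ with the same type over $M$. ∎

For the preservation results, let a *pattern* consist of a map $j:I\to J$, a family $\mathcal C$ of pairs of finite subsets of $I$, and a family $\mathcal I$ of finite subsets of $I$. It is *realized on* $\pi(x)$ if there are formulas $\Phi_j(x,y_j)$ for $j\in J$ and parameters $a_i$ for $i\in I$ such that:

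- for $(s,s')\in\mathcal C$, the set $\pi\cup\{\Phi_{j(i)}(x,a_i):i\in s\}\cup\{\neg\Phi_{j(i)}(x,a_i):i\in s'\}$ is consistent;
- for $s\in\mathcal I$, the set $\{\Phi_{j(i)}(x,a_i):i\in s\}$ is inconsistent.

The tree property, TP₂, the antichain tree property, burden and dp-rank are all defined by such patterns. So the next statement includes Theorem 0.1(2).

**2.2 Conclusion.** *Assume that every element of $A$ has a dependent type over $M$, and let $\mathfrak B=\mathfrak B_{M,A}$.*

1. *For each relation $X$ definable in $\mathfrak B$ there is $\psi(x,w)\in L$ such that every finite $F\subseteq X$ satisfies $F\subseteq\psi(M,e)\subseteq X$ for some $e$ from $M$.*
2. *If $T$ is $n$-dependent, then so is $\mathrm{Th}(\mathfrak B)$.*
3. *If $\pi$ is a partial $L$-type over $M$, then every pattern realized on $\pi$ in $\mathrm{Th}(\mathfrak B)$ is realized on $\pi$ in $T$.*

*Proof.* (1) We may enlarge $A$ to the set of all elements with a dependent type over $M$, which is self-full. Then $X$ is a basic relation. Apply 2.1 and $M^*\prec N^*$.

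(2) By (1), on each finite set $X$ agrees with an instance of $\psi$. So if $X$ has the $n$-independence property, then so does $\psi$, with $w$ joined to one group of variables.

(3) Choose $\psi_j(x,y_j,w_j)$ for $\Phi_j$ by (1). A finite part of the pattern, with a finite part of $\pi$, is realized in $\mathfrak B$ with witnesses for the consistency demands. Choose $e_j$ so that $\psi_j(M,e_j)\subseteq\Phi_j(\mathfrak B)$ and $\psi_j(M,e_j)$ contains every pair of a witness and a parameter that satisfies $\Phi_j$. Then the formulas $\psi_j$, with the parameters $a_ie_{j(i)}$, realize the same finite part in $M$. Now use compactness. ∎

**2.3 Example.** Let $M$ be a valued field with any additional structure, and assume that "$z$ lies in the value group" is a dependent partial type. Convex subgroups of the value group are traces with parameters in that group. So 2.2 applies to the expansion of $M$ by all coarsenings of the valuation. Stable embeddedness of the value group is not needed.

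Over Shelah's expansion of a dependent structure all types are definable. Every structure has an expansion with the corresponding property.

**2.4 Conclusion.** *Let $A$ be the set of all elements with a dependent type over $M$, and let $\mathfrak B=\mathfrak B_{M,A}$. Then every complete type over $\mathfrak B$ that is dependent in $\mathrm{Th}(\mathfrak B)$ is definable.*

*Proof.* Let $c\in N$ realize such a type in the reduct of $N^*$. We first show that the $L$-type $\mathrm{tp}(c/M)$ is dependent. Otherwise some $\chi(c,w)$, with $\chi\in L$, alternates along an $M$-indiscernible sequence $\langle w_i:i<\lambda^+\rangle$.

Choose $n$ and a basic relation $Z$ with $c\in Z^*$ such that $\chi$ shatters no $n$ points of $Z^*$. By 2.1 we have $Z\subseteq\xi(N,e)\subseteq Z^*$, where $\xi\in L(M)$ and $\mathrm{tp}(e/M)$ is dependent. For each $\delta\in\mathrm{tp}(e/M)$,
$$M^*\models\forall x\in Z\ \exists u\,(\delta(u)\wedge\xi(x,u)).$$
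Hence $\xi(c,e')$ holds for some $e'\equiv_Me$, and $\chi$ shatters no $n$ points of $\xi(\mathfrak C,e')$. By 0.4(2), a final segment of $\langle w_i\rangle$ is indiscernible over $Me'$. It is therefore shattered by realizations of $\xi(x,e')$, which contradicts VC duality.

Now let $W=\varphi(b,M)\subseteq M^x\times M^y$ be a basic relation. Take $q$ for $\mathrm{tp}(b/M)$ as in 1.1, and $b'\models q{\restriction}Mc$. Then $\{a\in M^y:(c,a)\in W^*\}=\varphi(b',c,M)$, which is a basic relation. ∎

Claim 1.4 also gives a form of stable embeddedness, one type at a time.

**2.5 Conclusion.** *If $\mathrm{tp}(b/M)$ is dependent and contains $\delta(z)$, then for some $C\subseteq M$ with $|C|\le|T|$ we have $\mathrm{tp}(b/C\cup\delta(M))\vdash\mathrm{tp}(b/M)$.*

*Proof.* Fix $\varphi(z,y)\in L$. For $\vartheta(z,u)\in L(M)$, let $X_\vartheta$ be the set of $t\in M^y$ such that $\varphi(z,t)$ follows from some $\vartheta(z,d)\in p$, with $d$ a tuple from $\delta(M)$. By 1.4 the sets $X_\vartheta^*$ cover $\varphi(b,M)^*$. By saturation finitely many of them do. Put the parameters of these $\vartheta$ into $C$, for each $\varphi$. ∎

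**2.6 Question** ([Si, Ch. 3], [CS1, §1]). Let $T$ be dependent and let $I$ be a Morley sequence over $M$ of an $M$-invariant type. Does $\mathfrak B_{M,I}$ eliminate quantifiers? Our proof does not decide this, since the conjugates of $b$ in 2.1 need not form a Morley sequence.

## §3 A dependent formula is not enough

**3.1 Definition.** Let $K$ be the class of finite structures consisting of:

(a) a graph, whose vertices we call *letters*;

(b) a meet tree with root $0$, in the vocabulary $\{\wedge,0\}$, whose elements we call *nodes*;

(c) for each node $x$, a word $w(x)$ without repeated letters, where $w(0)$ is empty and $w(x)$ is an initial segment of $w(y)$ whenever $x\le y$.

The words are coded by the ternary relation "$v$ and $v'$ occur in $w(x)$, with $v$ not later than $v'$". We write $v\in x$ if $v$ occurs in $w(x)$.

**3.2 Claim.** *$K$ has a Fraïssé limit $M$. Its theory is $\aleph_0$-categorical, eliminates quantifiers and is 2-dependent.*

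*Proof.* Write on each edge of the tree the word that is added along it. Let $A\subseteq B,C$ be in $K$. The nodes of $B\setminus A$ that lie below nodes of $A$ subdivide the edges of $A$. So each edge of $A$ carries a linear order of new nodes and letters of $B$, which contains its word in $A$. The same holds for $C$.

On each edge, amalgamate these two linear orders disjointly over the word in $A$. Attach the remaining parts of the trees of $B$ and $C$, with their edge words, as separate subtrees at their original nodes. Amalgamate the graphs freely. A path from the root enters at most one attached part, say from $B$. On this path the letters of $B$ occur as they do in $B$, and the other letters lie below a node of $A$ and occur as they do in $C$. So no letter repeats, and we have an amalgam.

Joint embedding is amalgamation over $\{0\}$. The class is uniformly locally finite, which gives $\aleph_0$-categoricity and quantifier elimination.

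Over a substructure of size $n$, a new letter is described by its neighbours and by its place, if any, in each word. A new node generates at most two new nodes, which are described by their places in the tree and their words. So for fixed $k$ there are $2^{O(n\log n)}$ types of $k$-tuples over $n$ parameters. The 2-independence property would give $2^{n^2}$ types over $O(n)$ parameters. ∎

**3.3 Claim.** *No formula $\theta(x,y)$, with $x$ a single node variable, has TP₂ in $\mathrm{Th}(M)$.*

*Proof.* Formulas of pure meet trees are well known to be dependent. So is $v\in x\wedge u$, as a formula in $x$ with parameters $v,u$.

[Why? If $x_0$ satisfies this formula, then the formula is equivalent to $v\in x\wedge x_0$. So two instances that share a solution $x_0$ are nested, according to the order of their letters in $w(x_0)$.]

Suppose $\theta$ has TP₂. Take infinitely many mutually indiscernible rows $\langle a^i_j:j\in\mathbb Z\rangle$ along each of which $\theta$ is inconsistent, and a node $c$ that satisfies every $\theta(x,a^i_0)$. We may assume that each $a^i_j$ enumerates a finite substructure.

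Let $\Delta(x;y,y')$ consist of the atomic tree formulas and the formulas $v\in x\wedge u$, with $v,u$ among $y,y'$. Up to equivalence, this is a finite set of dependent formulas. Hence in some row $\langle a_j\rangle$, the $\Delta$-type of $(c,a_j,a_{j'})$ depends only on the order type of $(j,j')$. Indeed, otherwise one formula would separate two pairs of the same order type in infinitely many rows, and by mutual indiscernibility it would have the independence property.

Fix a finite nonempty $J\subseteq\mathbb Z$. We shall find $c'$ with $c'a_j\equiv ca_0$ for all $j\in J$, which contradicts the inconsistency of the row. Let
$$c^-=\max\{c\wedge u:\ u\text{ is a node of }a_j,\ j\in J\}.$$
If $c^-=c$, then $c$ lies below a node of every $a_j$. In that case the type of $ca_j$ is determined by its $\Delta$-type and the type of $a_j$, so $c'=c$ works.

So assume $c^-<c$. Let $w_0$ be the restriction of $w(c)$ to the letters of $a_0$, and let $w_j$ be its copy on $a_j$.

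$(*)$ The restriction of $w(c^-)$ to $a_j$ is an initial segment of $w_j$.

[Why? Say $c^-=c\wedge u$ with $u$ in $a_{j'}$. The restriction is determined by the $\Delta$-type of $(c,a_j,a_{j'})$ and the type of $a_ja_{j'}$. So it is the copy of the restriction of $w(c\wedge u')$ to $a_0$, where $u'$ is the corresponding node of $a_{j'-j}$. That word is an initial segment of $w_0$.]

Delete these initial segments from the words $w_j$, for $j\in J$. By indiscernibility, distinct $a_j$ share only their constant coordinates, and the remaining words agree on these. So the remaining words merge into one word $w'$, which has no letter of $w(c^-)$.

To the structure generated by $c^-$ and the $a_j$, for $j\in J$, add a new immediate successor $c'$ of $c^-$ with edge word $w'$. Then $c'\wedge u=c\wedge u$ for every node $u$ of $a_j$, and $w(c')$ restricts to $w_j$ on $a_j$. By quantifier elimination, $c'a_j\equiv ca_0$. ∎

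*Proof of Theorem 0.2.* The formula $x\le z$ has VC-dimension 1. Let $H$ be any graph on $\omega$, and list the letters of $M$ as $\langle v_n:n<\omega\rangle$. Using the extension property of $M$, choose inductively nodes $0=x_0<x_1<\cdots$ and distinct letters $h_n$ such that:

- $h_n\notin x_n$, and $i\mapsto h_i$ embeds $H{\restriction}(n+1)$ as an induced subgraph;
- none of $h_0,\dots,h_n$ occurs in $w(x_{n+1})$;
- $v_n\in x_{n+1}$, unless $v_n\in\{h_0,\dots,h_n\}$.

Let $b$ realize a limit type of $\langle x_n\rangle$ over $M$. By 3.3, $\mathrm{tp}(b/M)$ is NTP₂. The trace of $x\le b$ is the branch $B=\{x:x\le x_n\text{ for some }n\}$. In $(M,B)$, the formula $\forall x\in B\,(v\notin x)$ defines $\{h_n:n<\omega\}$, which is a copy of $H$.

Take $H$ to interpret $(\mathbb N,+,\cdot)$. Then $(M,B)$ defines a relation with the 2-independence property. By 3.2, no externally definable relation of $M$ has this property. ∎
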